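\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the uniqueness of\\ K\"ahler Ricci shrinkers on toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Li and Zhang that a toric complex orbifold carries at most one invariant K\"ahler Ricci shrinker with bounded scalar curvature, up to equivariant biholomorphism. Two shrinkers are compared directly on the open orbit, through an integration by parts on $\R^n$. The proof uses neither the classification of toric orbifolds nor Pr\'ekopa's theorem.
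\end{abstract}

\tableofcontents

\section{Introduction}

A complete Riemannian manifold or orbifold $(M,g)$, together with a smooth function $f$, is called a \emph{Ricci shrinker} if
\begin{align}\label{eq:shrinker}
\Rc+\na^2 f=\frac12 g,
\end{align}
and a \emph{K\"ahler Ricci shrinker} if, in addition, $g$ is K\"ahler for a complex structure $J$. Shrinkers model the singularities of the Ricci flow, and a basic question in the K\"ahler case is whether $J$ determines $g$.

For compact manifolds, this was settled by Tian and Zhu \cite{TZ00,TZ02}. Berman and Berndtsson \cite{BB13} treated toric log Fano varieties, and Cifarelli \cite{Ci22} treated noncompact toric manifolds. Li and Zhang then obtained the following result for orbifolds, which is the main theorem of \cite{LZ24}. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{LZ24}}]\label{thm:A}
Let $\T^n$ act effectively and holomorphically on a complex orbifold $(M^{2n},J)$. Let $(M,g_i,J,f_i)$, $i=0,1$, be K\"ahler Ricci shrinkers whose metrics are $\T^n$-invariant and have bounded scalar curvature. Then $\Psi^*g_1=g_0$ for a $\T^n$-equivariant biholomorphism $\Psi$ of $M$. If $f_0$ and $f_1$ are also invariant, then $\Psi$ can be chosen so that $\Psi^*f_1-f_0$ is constant.
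\end{thm}

The proof in \cite{LZ24} has two parts. The first extends the Lerman--Tolman classification \cite{LT97} to noncompact orbifolds, identifies $M$ with a toric variety, and uses the Abreu--Guillemin theory to obtain a Monge--Amp\`ere equation on a fixed polyhedron. The second deduces uniqueness from the convexity and rigidity of the Ding functional, that is, from Pr\'ekopa's theorem and its equality case.

Two recent works remove the curvature assumption in other settings. Esparza and Zhang \cite{EZ26} prove uniqueness on all smooth noncompact manifolds by pluripotential theory; see also Conlon and Deruelle \cite{CD26} for the soliton vector field. Wang \cite{Wa26} treats toric orbifold surfaces with isolated singularities. He combines the polyhedral correspondence of \cite{LZ24} with the theorem of Cordero-Erausquin and Klartag on moment measures \cite{CK15}, whose uniqueness part rests on optimal transport and, again, on the equality case of Pr\'ekopa's theorem.

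We use none of these tools. On the open orbit of the complexified action, the weighted volume form $e^{-f_i}dV_{g_i}$ defines a measure $d\nu_i=e^{-\phi_i}dy$ on $\R^n$, where $\phi_i$ is convex. Each of the two parts above is then replaced by a short argument.
\begin{enumerate}[label=(\roman*)]
\item The difference $\phi_1-\phi_0$ extends continuously to $M$, so it is bounded along any ray that stays in a compact subset of $M$. There are enough such rays to show that $D\phi_0$ and $D\phi_1$ have the same image. We never need to know that this image is a polyhedron.
\item The explicit map $S=(D\phi_1)^{-1}\circ D\phi_0$ carries $\nu_0$ to $\nu_1$, and $DS$ is diagonalizable with positive eigenvalues. Integration by parts gives
\begin{align}\label{eq:key}
\int_{\R^n}\tr\big(DS+(DS)^{-1}-2I\big)\,d\nu_0=0.
\end{align}
Since $\lambda+\lambda^{-1}>2$ for positive $\lambda\ne1$, the map $S$ is a translation.
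\end{enumerate}

Several ingredients are borrowed. The material of Section 2 is known, and we prove it so that the whole argument can be read here. The growth estimate for $f$ is due to Cao and Zhou \cite{CZ10}, and the completeness argument is that of \cite[Lemma 2.34]{CDS24}; both are used in \cite{LZ24}. The divergence formula for the moment map is classical \cite{Fu88} (see also \cite[Lemma 3.1]{Wa26}), as is the reduction to a real Monge--Amp\`ere equation \cite{WZ04}. Step (i) is standard for compact $M$, where $\phi_1-\phi_0$ is globally bounded. The soliton vector field is identified by the barycenter condition, as in \cite{TZ02,CDS24,Ci22}. In step (ii), the integration by parts formula is the one behind Fathi's Stein kernels \cite{Fa19}, and transport maps already appear in the uniqueness proof of \cite{CK15}. The integrand of \eqref{eq:key} also arises from the convexity of the K-energy in Guan's uniqueness theorem for compact toric extremal metrics \cite{Gu99}. Our contribution is the choice of rays in (i), and the observation that \eqref{eq:key} follows for this particular $S$ from finite second moments alone, with no boundary conditions.

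Section 2 constructs the open orbit and derives the equation for a single shrinker. Section 3 compares two shrinkers and proves Theorem \ref{thm:A}.

\section{K\"ahler geometry of toric shrinker orbifolds}

\subsection{Geometry of Ricci shrinker orbifolds}

As in \cite{LZ24}, orbifolds are connected and effective, and a tensor is smooth if it is smooth in the uniformizing charts. The regular part $\Mreg$ is an open dense manifold, and it is preserved by the flow of any vector field. We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item In a complete Riemannian orbifold, closed bounded sets are compact, and any two regular points are joined by a minimizing geodesic lying in $\Mreg$ \cite{Bor93}. In particular, $\Mreg$ is connected.
\item An effective smooth action of a torus on a connected manifold has a free orbit. This is the abelian case of the principal orbit theorem \cite[Chapter IV]{Br72}.
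\item On a Ricci shrinker with scalar curvature $R$, the function $R+|\na f|^2-f$ is constant, by \eqref{eq:shrinker} and the contracted Bianchi identity \cite{Ha95}. In the K\"ahler case $\na^2f$ is $J$-invariant, so $\na f$ is real holomorphic.
\end{enumerate}

\begin{lem}\label{lem:proper}
Let $(M^{2n},g,f)$ be a Ricci shrinker orbifold with $|R|\le B$. Then $f$ is proper and bounded below, and $\na f$ is complete. Moreover, there is a compact set $K$ that meets every flow line of $\na f$.
\end{lem}

\begin{proof}
After adding a constant to $f$, we have $|\na f|^2=f-R$. The function $\rho=\sqrt{f+B+1}$ then satisfies $\rho\ge1$, $|\na f|\le\rho$ and $|\na\rho|\le1/2$.

Let $p,q\in\Mreg$ with $L=d(p,q)\ge2$, and join them by a unit speed minimizing geodesic $\gamma$ in $\Mreg$. For $\zeta(s)=\min\{s,1,L-s\}$, the second variation formula and \eqref{eq:shrinker} give
\begin{align*}
2(2n-1)\ge\int_0^L\zeta^2\,\Rc(\gamma',\gamma')\,ds
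&=\frac12\int_0^L\zeta^2\,ds+\int_0^L(\zeta^2)'(f\circ\gamma)'\,ds\\
&\ge\frac{L-2}{2}-\rho(p)-\rho(q)-1.
\end{align*}
Fixing $p$ and using the density of $\Mreg$, we get $\rho\ge\frac12d(p,\cdot)-C$ on $M$. Hence $f$ is proper and bounded below.

Along a flow line of $\na f$ we have $|d\rho/dt|\le\rho/2$, so $\na f$ is complete. Finally, $|\na f|^2\ge1$ outside the compact set $K=\{f\le B+1\}$, so the flow of $-\na f$ brings every point into $K$.
\end{proof}

\subsection{K\"ahler potentials on the open orbit}

Let $(M,J,\T^n)$ be as in Theorem \ref{thm:A}, and let $(g,f)$ be one of the two shrinkers, with K\"ahler form $\omega=g(J\cdot,\cdot)$. Averaging $f$ over $\T^n$ preserves \eqref{eq:shrinker}, so from now on we assume that $f$ is invariant.

Let $Y_1,\dots,Y_n$ be the vector fields generated by a fixed basis of the Lie algebra of $\T^n$, and set
\begin{align*}
X_j=-JY_j,\qquad Z_j=\tfrac12\big(X_j-\sqrt{-1}\,Y_j\big).
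\end{align*}
The fields $X_j,Y_j$ are real holomorphic and all commute, and the $Z_j$ are holomorphic. Write $\Div_f$ for the divergence with respect to $e^{-f}dV_g$, and define a smooth $\T^n$-invariant map $\mu:M\to\R^n$ by
\begin{align*}
\mu_j=-\Div_f X_j.
\end{align*}
In any holomorphic chart, write $e^{-f}dV_g$ as $e^{-\varphi}$ times the Lebesgue measure. Up to a constant, $\varphi=f-\log\det(g_{a\bar b})$, so \eqref{eq:shrinker} reads
\begin{align}\label{eq:local}
\omega=2\sqrt{-1}\,\partial\bar\partial\varphi.
\end{align}

\begin{lem}\label{lem:orbit}
The fields $X_j$ are complete. Hence $\C^n$ acts holomorphically on $M$, with $z=y+\sqrt{-1}\,\theta$ acting by the time-one flow $\Psi_z$ of $\sum_j(y_jX_j+\theta_jY_j)$. The open set
\begin{align*}
U=\{q\in\Mreg\mid (Z_1\wedge\dots\wedge Z_n)(q)\ne0\}
\end{align*}
is dense in $M$ and is a single orbit.
\end{lem}

\begin{proof}
Take $K$ from Lemma \ref{lem:proper}. By compactness, the integral curves of $X_j$ starting in $K$ exist on a common interval $(-\delta,\delta)$. The flow of $\na f$ preserves $J$ and $Y_j$, hence $X_j$, and it moves any given point into $K$. So the integral curves starting at every point exist on $(-\delta,\delta)$, and $X_j$ is complete.

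Since $\Div_fY_j=0$, in a holomorphic chart we have
\begin{align*}
\mu_j=-2\Div_fZ_j=2Z_j\varphi-2\sum_a\partial_aZ_j^a.
\end{align*}
The last sum is holomorphic, so \eqref{eq:local} gives $\bar\partial\mu_j=-\sqrt{-1}\,\iota_{Z_j}\omega$. Adding the complex conjugate, we obtain $d\mu_j=-\iota_{Y_j}\omega$. Therefore
\begin{align*}
g(X_j,Y_k)=-\omega(Y_j,Y_k)=Y_k\mu_j=0.
\end{align*}
It follows that along a free $\T^n$-orbit in $\Mreg$, the $2n$ fields $X_j,Y_j$ are linearly independent. Thus $Z_1\wedge\dots\wedge Z_n$ is a nonzero holomorphic section of a line bundle over the connected complex manifold $\Mreg$, and the complement $U$ of its zero set is connected and dense. The set $U$ is $\C^n$-invariant and every orbit in it is open, so it is a single orbit.
\end{proof}

Fix $p\in U$ and define
\begin{align*}
\pi:\C^n\to U,\qquad \pi(z)=\Psi_z(p).
\end{align*}
This is a surjective local biholomorphism that sends $\partial_{y_j}$ to $X_j$ and $\partial_{\theta_j}$ to $Y_j$. \emph{It does not depend on the shrinker.} By invariance, there is a smooth function $\phi$ on $\R^n$ such that
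\begin{align}\label{eq:phi}
\pi^*\big(e^{-f}dV_g\big)=e^{-\phi(y)}\,dy\,d\theta.
\end{align}
We write $D$ for Euclidean derivatives on $\R^n$ and set $P=D\phi(\R^n)$.

\begin{prop}\label{prop:pot}
With the above notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\pi^*g=\sum_{j,k}\phi_{jk}\,(dy_j\otimes dy_k+d\theta_j\otimes d\theta_k)$. In particular, $D^2\phi>0$.
\item The set $P$ is open and convex, and $D\phi:\R^n\to P$ is a diffeomorphism.
\item There is $b\in\R^n$ such that, after adding the same constant to $f$ and $\phi$,
\begin{align}\label{eq:MA}
f\circ\pi=\la b,D\phi\ra\qquad\text{and}\qquad e^{-\la b,D\phi\ra}\det D^2\phi=e^{-\phi}.
\end{align}
\item For every $c\in\R$, the set $\{x\in P\mid\la b,x\ra\le c\}$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
(i): This is \eqref{eq:local} in the coordinates $z$.

(ii): Since $D^2\phi>0$, the map $D\phi$ is an injective local diffeomorphism. A point $x$ lies in $P$ exactly when the strictly convex function $\phi-\la x,\cdot\ra$ has a critical point, that is, when it tends to $+\infty$ at infinity. The last condition is convex in $x$.

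(iii): By (i), the field $\na f$ lifts to $\sum_jb_j(y)\partial_{y_j}$, where $b=(D^2\phi)^{-1}D(f\circ\pi)$. As $\na f$ is real holomorphic, the real functions $b_j$ are holomorphic in $z$, hence constant. Thus $D(f\circ\pi)=D\la b,D\phi\ra$, which gives the first identity. The second follows from \eqref{eq:phi}, because $\pi^*dV_g=\det D^2\phi\,dy\,d\theta$.

(iv): By \eqref{eq:phi} and the definition of $\mu$, we have $\mu\circ\pi=D\phi$. So the set in question lies in $\mu(\{f\le c\})$, which is compact by Lemma \ref{lem:proper}.
\end{proof}

\section{Proof of the main theorem}

We apply Proposition \ref{prop:pot} to both shrinkers, using the same map $\pi$. This gives $\phi_i$, $P_i$ and $b_i$ for $i=0,1$, normalized so that \eqref{eq:MA} holds.

\subsection{Uniqueness of the moment image}

\begin{prop}\label{prop:image}
$P_0=P_1$.
\end{prop}

\begin{proof}
Both sets are open and convex, so by symmetry it suffices to show that $P_1\subset\overline{P_0}$. Suppose that $x\in P_1\setminus\overline{P_0}$, and choose $\xi\in\R^n$ with $\sup_{P_0}\la\xi,\cdot\ra<\la\xi,x\ra$. On $P_0$ we have $\la b_0,\cdot\ra\ge\inf_Mf_0>-\infty$. Hence, for a small $\ep>0$, the vector $\eta=\xi-\ep b_0$ still satisfies
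\begin{align}\label{eq:sep}
\sigma:=\sup_{P_0}\la\eta,\cdot\ra<\la\eta,x\ra.
\end{align}
By convexity, $\la\eta,D\phi_0(t\eta)\ra$ is nondecreasing in $t$. So for $t\ge0$,
\begin{align*}
\ep f_0(\pi(t\eta))=\la\xi,D\phi_0(t\eta)\ra-\la\eta,D\phi_0(t\eta)\ra\le\la\xi,x\ra-\la\eta,D\phi_0(0)\ra.
\end{align*}
By Lemma \ref{lem:proper}, the ray $\pi(t\eta)$, $t\ge0$, stays in a compact subset of $M$.

By \eqref{eq:phi}, the function $\phi_1-\phi_0$ is the pullback of $f_1-f_0+\log(dV_{g_0}/dV_{g_1})$. The latter is continuous on all of $M$, because both metrics are smooth in the same orbifold charts. It is therefore bounded along the ray, and
\begin{align*}
\phi_1(t\eta)\le\phi_0(t\eta)+C\le\sigma t+\phi_0(0)+C\qquad(t\ge0).
\end{align*}
On the other hand, $x\in P_1$ and convexity give $\phi_1(t\eta)\ge\la\eta,x\ra t-C'$. For large $t$, this contradicts \eqref{eq:sep}.
\end{proof}

\subsection{Uniqueness of solutions}

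Write $P=P_0=P_1$ and $d\nu_i=e^{-\phi_i}dy$. By the change of variables formula, \eqref{eq:MA} says that
\begin{align}\label{eq:push}
(D\phi_i)_*\nu_i=e^{-\la b_i,x\ra}\,dx\quad\text{on }P.
\end{align}

\begin{lem}\label{lem:ibp}
The functions $1$, $|y|$ and $|D\phi_i|$ belong to $L^2(\nu_i)$. If $W:\R^n\to\R^n$ is smooth, $|W|\in L^2(\nu_i)$ and $\tr DW\ge0$, then
\begin{align}\label{eq:ibp}
\int_{\R^n}\tr DW\,d\nu_i=\int_{\R^n}\la W,D\phi_i\ra\,d\nu_i.
\end{align}
\end{lem}

\begin{proof}
Let $h$ be a convex function on $\R^n$, let $Q$ be a convex set, and let $x_0\in Q$. Suppose that $Q\cap\{h\le h(x_0)+1\}$ lies in an open ball $B(x_0,r)$. Then convexity gives $h(x)\ge h(x_0)+|x-x_0|/r$ on $Q\setminus B(x_0,r)$, and so $\int_Q(1+|x|^2)e^{-h}\,dx<\infty$.

By Proposition \ref{prop:pot} (iv), this applies to $h=\la b_i,\cdot\ra$ and $Q=P$. In view of \eqref{eq:push}, we get $1,|D\phi_i|\in L^2(\nu_i)$. In particular, the convex set $\{\phi_i\le\phi_i(0)+1\}$ has finite volume. It has nonempty interior, so it is bounded. Taking $h=\phi_i$ and $Q=\R^n$, we get $|y|\in L^2(\nu_i)$.

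Now let $\chi\ge0$ be a smooth, compactly supported, radially nonincreasing function equal to $1$ near $0$, and put $\chi_k(y)=\chi(y/k)$. Then
\begin{align*}
\int\chi_k\tr DW\,d\nu_i=\int\chi_k\la W,D\phi_i\ra\,d\nu_i-\int\la W,D\chi_k\ra\,d\nu_i.
\end{align*}
Both $|W|$ and $|W||D\phi_i|$ are integrable, and $|D\chi_k|\le C/k$. Letting $k\to\infty$, with monotone convergence on the left and dominated convergence on the right, we obtain \eqref{eq:ibp}.
\end{proof}

\begin{prop}\label{prop:uniq}
We have $b_0=b_1$, and there is $a\in\R^n$ such that $D\phi_1(y+a)=D\phi_0(y)$ for all $y\in\R^n$.
\end{prop}

\begin{proof}
First take the constant field $W=b_1-b_0$ in \eqref{eq:ibp}. By \eqref{eq:push}, we get $\int_P\la b_1-b_0,x\ra e^{-\la b_i,x\ra}dx=0$ for $i=0,1$. Subtracting,
\begin{align*}
\int_P\la b_1-b_0,x\ra\big(e^{-\la b_0,x\ra}-e^{-\la b_1,x\ra}\big)\,dx=0.
\end{align*}
The integrand is positive wherever $\la b_1-b_0,x\ra\ne0$, and $P$ is open. Hence $b_0=b_1$.

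It now follows from \eqref{eq:push} that the diffeomorphism
\begin{align*}
S=(D\phi_1)^{-1}\circ D\phi_0:\R^n\to\R^n
\end{align*}
satisfies $S_*\nu_0=\nu_1$. In particular, the two measures have the same mass $m$, and $\int|S|^2d\nu_0=\int|y|^2d\nu_1<\infty$. The matrix $DS=(D^2\phi_1\circ S)^{-1}D^2\phi_0$ is a product of two positive definite symmetric matrices, so it is diagonalizable with positive eigenvalues $\lambda_1,\dots,\lambda_n$.

We may therefore apply \eqref{eq:ibp} to $W=S$ with $i=0$, and to $W=y$ with $i=1$. Since $D\phi_0=D\phi_1\circ S$, this gives
\begin{align*}
\int\tr DS\,d\nu_0=\int\la S,D\phi_1\circ S\ra\,d\nu_0=\int\la y,D\phi_1\ra\,d\nu_1=nm.
\end{align*}
Exchanging the indices $0$ and $1$ replaces $S$ by $S^{-1}$, so
\begin{align*}
\int\tr\big((DS)^{-1}\big)\,d\nu_0=\int\tr D(S^{-1})\,d\nu_1=nm.
\end{align*}
Adding the two identities, we obtain
\begin{align*}
\int\sum_{j=1}^n\big(\lambda_j+\lambda_j^{-1}-2\big)\,d\nu_0=0.
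\end{align*}
The integrand is continuous and each summand is nonnegative, so every $\lambda_j$ is identically $1$. Thus $DS=I$, and $S(y)=y+a$ for some $a\in\R^n$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:A}}

Take $a$ from Proposition \ref{prop:uniq} and set $\Psi=\Psi_a$. By Lemma \ref{lem:orbit}, this is a biholomorphism of $M$ that commutes with $\T^n$, and $\Psi(\pi(z))=\pi(z+a)$. Since $D\phi_1(y+a)=D\phi_0(y)$ and $b_0=b_1$, Proposition \ref{prop:pot} (i) and (iii) show that
\begin{align*}
\Psi^*g_1=g_0\qquad\text{and}\qquad\Psi^*f_1=f_0
\end{align*}
on $U$, hence on $M$ by density. If the original potentials were invariant, we have changed them only by constants, which proves the last assertion of the theorem. \qed

\end{document}
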